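\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-spin towers of hyperbolic manifolds]{Towers of hyperbolic manifolds with large injectivity radius that are not spin}
\author{Claude}
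\date{Autonomous unpublished manuscript}

\begin{abstract}
Sullivan proved that every closed hyperbolic manifold has a stably parallelizable finite cover. Bustamante, Reyes and Riolo asked whether an orientable closed hyperbolic manifold can have a tower of finite covers in which the injectivity radius tends to infinity and no term is stably parallelizable. We show that such a tower exists over every closed hyperbolic manifold that is not itself stably parallelizable. These towers need not be regular. In each dimension $n\ge 4$ we also construct an orientable example with a tower of regular covers, none of which is spin. In both cases the injectivity radius grows like the logarithm of the degree, which is the fastest possible order.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Sullivan \cite{Sullivan}, based on his work with Deligne \cite{DS}, says that the tangent bundle of a closed hyperbolic manifold becomes stably trivial in a finite cover; see also \cite{LR}. Passing to a cover is necessary. Martelli, Riolo and Slavich \cite{MRS} found closed orientable hyperbolic manifolds that are not spin in every dimension $n\ge4$, and Chen \cite{Chen} found ones that are not spin$^c$. Bustamante, Reyes and Riolo \cite[Theorem B]{BRR} obtained many more examples, including orientable ones with non-zero Pontryagin classes. They also showed that each of their examples has an infinite tower of finite covers along which these classes survive \cite[Theorem C]{BRR}. That theorem gives no control of the injectivity radius, and immediately after stating it they ask the following.

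\begin{question}[Bustamante--Reyes--Riolo]\label{question}
Is there an orientable closed hyperbolic manifold with a tower of finite covers $(M_k)$ such that the injectivity radius of $M_k$ tends to infinity and no $M_k$ is stably parallelizable?
\end{question}

The purpose of this paper is to answer the question affirmatively in two ways. The first applies to every manifold that could be an example. We write $\deg M_k$ for the degree of $M_k\to M$ and $\inj(M_k)$ for the injectivity radius.

\begin{theorem}\label{thmAll}
Let $M$ be a closed hyperbolic manifold and $\ell$ a prime. There are a tower of finite covers $(M_k)$ of $M$ and a constant $c>0$ such that every $\deg M_k$ is prime to $\ell$, $\deg M_k\to\infty$, and
\[ \inj(M_k)\ge c\log\deg M_k. \]
If $M$ is not stably parallelizable, then $\ell$ can be chosen so that no $M_k$ is stably parallelizable.
\end{theorem}

The covers in Theorem \ref{thmAll} need not be regular. Towers with growing injectivity radius are usually produced from normal subgroups with trivial intersection, so one may ask for an example of that kind. This is the second answer, and it takes most of the paper.

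\begin{theorem}\label{thmRegular}
Let $n\ge4$ and let $p$ be an odd prime. There are a closed orientable hyperbolic $n$-manifold $M$, a tower $(M_k)$ of regular covers of $M$ and a constant $c>0$ such that every $\deg M_k$ is a power of $p$, $\deg M_k\to\infty$,
\[ \inj(M_k)\ge c\log\deg M_k, \]
and no $M_k$ is spin. In particular, $\pi_1(M)$ is residually a finite $p$-group.
\end{theorem}

The range of dimensions is optimal, since orientable closed manifolds of dimension at most three are stably parallelizable. The order of growth is also optimal, since the volume of a hyperbolic ball is exponential in its radius.

Here is an outline of the proofs. A cover of degree prime to $\ell$ kills no $\ell$-torsion, so the task is to make the injectivity radius large while keeping $\ell$ out of the degree. For flat manifolds this can be done with the expanding self-covers of Epstein and Shub \cite{EpSh}, which Deeley \cite{Deeley} used to carry torsion classes through an entire tower. A hyperbolic manifold has no non-trivial self-covers. We take instead the congruence subgroups of level $p^k$, for a prime $p\ne\ell$, and enlarge each of them by a Sylow $\ell$-subgroup of the finite quotient. The order of this Sylow subgroup does not depend on $k$, so the enlargement costs only a constant factor in the injectivity radius. This proves Theorem \ref{thmAll}.

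The resulting covers are regular if $\pi_1(M)$ is represented by matrices that are already trivial modulo $p$. Theorem \ref{thmRegular} is thereby reduced to the following statement, which is proved in Section \ref{secExistence}.

\begin{theorem}\label{thmExist}
Let $n\ge4$ and let $p$ be a prime. There are a closed orientable hyperbolic $n$-manifold $M$ with $w_2(M)\ne0$, a positive integer $d$ prime to $p$, and an injective homomorphism
\[ \pi_1(M)\to\GL_{2n+2}(\Z[1/d]) \]
whose reduction modulo $p$ is trivial.
\end{theorem}

The manifold is glued from copies of a hyperbolic manifold with right-angled corners. The gluing is governed by the complete tripartite graph $K_{3,3,3}$, and it is designed so that $w_2\ne0$ although all the gluing hypersurfaces are two-sided. Two-sidedness allows us to bend the holonomy representation along them. The bending parameter $u=-1$ gives the holonomy itself, while $u=1$ folds all the copies onto one and gives a representation that is trivial modulo $p$. We then choose a rational $u$ that is close to $-1$ in $\R$ and close to $1$ in $\Q_p$.

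Several ingredients are classical. Using congruence subgroups to control how hypersurfaces meet goes back to Millson \cite{Millson}, and it was used to produce right-angled corners by Charney and Davis \cite{CD}. Cutting along rational hyperplanes and reflecting is the construction of Agol \cite{Agol} and Belolipetsky--Thomson \cite{BT}. Gluing according to a colouring is due to Davis and Januszkiewicz \cite{DJ}. Projective bending is due to Johnson and Millson \cite{JM}; see Ballas and Long \cite{BL} for bending at arithmetically chosen parameters. No knowledge of these papers is needed beyond the facts listed in Section \ref{secPrelim}.

Two problems are left for future work. Theorem \ref{thmAll} preserves any prescribed non-zero Stiefel--Whitney or Pontryagin class, whereas Theorem \ref{thmRegular} treats only $w_2$. I do not know whether there are regular towers with injectivity radius tending to infinity and no spin$^c$ term. Also, nothing in the construction forces the manifolds in Theorem \ref{thmRegular} to be arithmetic, and it would be good to have arithmetic examples.

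\section{Preliminaries}\label{secPrelim}

\subsection{Finite covers}
All manifolds and covers are connected. A \emph{tower} over $M$ is a sequence of finite covers $\cdots\to M_2\to M_1\to M$. It is \emph{regular} if each composite $M_k\to M$ is a regular cover. The following consequence of the transfer is standard.

\begin{proposition}\label{transfer}
Let $\pi:M'\to M$ be a finite cover of a closed manifold, of degree $m$. The kernel of $\pi^*$ on $H^*(M;A)$, for any abelian group $A$, is annihilated by $m$. The kernel of $\pi^*$ on $KO(M)$ is annihilated by a power of $m$.
\end{proposition}

\begin{proof}
In cohomology, $\pi^*$ followed by the transfer is multiplication by $m$. For $\xi\in KO(M)$, the direct image of vector bundles satisfies $\pi_*\pi^*\xi=\xi\cdot\pi_*1$. Here $\pi_*1=m+\nu$, where $\nu$ has virtual rank zero and is therefore nilpotent. If $\pi^*\xi=0$, then $m\xi=-\nu\xi$. Hence $m^r\xi=0$ as soon as $\nu^r=0$.
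\end{proof}

\subsection{Hyperbolic manifolds}\label{secHyp}
Let $q$ be a real quadratic form of signature $(n,1)$, with bilinear form $\langle\cdot,\cdot\rangle$. We view $\Hy^n$ as one sheet of $\{q=-1\}$, and $O^+(q)$ is the group of isometries of $q$ preserving that sheet. If $q(v)>0$, we put $|v|=\sqrt{q(v)}$ and call $\Hy^n\cap v^\perp$ the hyperplane of $v$. If the hyperplanes of $v$ and $v'$ have a common point, then $|\langle v,v'\rangle|\le|v||v'|$.

Let $M=\Gamma\backslash\Hy^n$ be a closed hyperbolic manifold. Its injectivity radius is half the length of its shortest closed geodesic. We use the following facts.
\begin{enumerate}
\item The flat bundle over $M$ defined by $\Gamma\subset\GL_{n+1}(\R)$ is isomorphic to $TM\oplus\R$. Indeed, the position vector trivializes the normal bundle of $\Hy^n$ in $\R^{n+1}$.
\item The group $\Gamma$ embeds in $\GL_m(\Z[1/d])$ for some $m$ and $d$. For $n\ge3$, local rigidity implies that $\Gamma$ can be conjugated to have entries in a number field \cite{Rag}. For $n=2$, it is isomorphic to a lattice with such entries. One then restricts scalars and uses that $\Gamma$ is finitely generated.
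\item Every homomorphism $\Gamma\to\PGL_{n+1}(\R)$ that is sufficiently close to the standard one, on a fixed finite generating set, is injective. This follows from Koszul's openness theorem for convex projective structures \cite{Koszul}, and also from the stability of Anosov representations \cite{GW}.
\end{enumerate}

\subsection{Right-angled Coxeter groups}\label{secCox}
Graphs have no loops or multiple edges, and a morphism of graphs sends adjacent vertices to adjacent vertices. For a graph $\cG$, the group $W(\cG)$ is generated by the vertices, with relations $x^2=1$ for every vertex and $xy=yx$ for every edge. A morphism of graphs induces a homomorphism of these groups. Let $\chi_x:W(\cG)\to\F_2$ be the homomorphism that is non-zero on $x$ and zero on the other generators. The first two facts below are in \cite{Davis}.
\begin{enumerate}
\item Every element of finite order in $W(\cG)$ is conjugate to the product of the vertices in some clique.
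\item The group $W(\cG)$ acts with finite stabilizers on a contractible cube complex $D(\cG)$, the Davis complex. Its cubes correspond to the cosets $wW(T)$, where $T$ is a possibly empty clique.
\item If $\cG$ is finite, then by \cite[Theorem 4.11]{DJ}
\[ H^*(W(\cG);\F_2)=\F_2[\chi_x]\,/\,(\chi_x\chi_y : x\ne y\text{ not adjacent}). \]
In particular, a class that vanishes on $W(T)$ for every clique $T$ is zero.
\item Let $P\subset\Hy^n$ be a convex polyhedron with non-empty interior and a locally finite set of facets, all of whose dihedral angles are $\pi/2$. Let $\cF$ be the graph of its facets, two being adjacent if they share a face of codimension two. The reflections in the facets generate a discrete group isomorphic to $W(\cF)$. The translates of $P$ tessellate $\Hy^n$, and the group permutes them simply transitively. This is Poincar\'e's theorem for reflection groups, see \cite[Chapter 5, Section 1]{VS}.
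\end{enumerate}

\section{Towers of covers from linear representations}

\subsection{Sylow towers}

\begin{proposition}\label{sylow}
Let $M$ be a closed hyperbolic manifold, and identify $\Gamma=\pi_1(M)$ with a subgroup of $\GL_m(\Z[1/d])$ by any injective homomorphism. Let $p$ and $\ell$ be distinct primes with $p\nmid d$. There are a tower $(M_k)$ over $M$ and a constant $c>0$ such that every $\deg M_k$ is prime to $\ell$, $\deg M_k\to\infty$, and $\inj(M_k)\ge c\log\deg M_k$.

If $\Gamma$ is trivial modulo $p$, then the tower can be taken to be regular, with every $\deg M_k$ a power of $p$.
\end{proposition}

\begin{proof}
For $k\ge1$, let $\Gamma(k)$ be the kernel of reduction modulo $p^k$, and put $Q_k=\Gamma/\Gamma(k)$. The kernel of $Q_{k+1}\to Q_k$ is a $p$-group. Choose a Sylow $\ell$-subgroup $S_1$ of $Q_1$. Given $S_k$, let $S_{k+1}$ be a Sylow $\ell$-subgroup of the preimage of $S_k$ in $Q_{k+1}$. Since $p\ne\ell$, the group $S_{k+1}$ maps isomorphically onto $S_k$ and is a Sylow $\ell$-subgroup of $Q_{k+1}$. Thus all the groups $S_k$ have the same order $e$.

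Let $H_k\subset\Gamma$ be the preimage of $S_k$, and let $M_k$ be the corresponding cover. We have $H_{k+1}\subset H_k$. The degree $[Q_k:S_k]$ is prime to $\ell$ and is at most $p^{km^2}$.

Fix a finite symmetric generating set of $\Gamma$. A closed geodesic of length $t$ in $M_k$ gives a non-trivial $\gamma\in H_k$ with translation length $t$. Since $M$ is compact and $t\ge2\inj(M)$, some $\Gamma$-conjugate $\gamma'$ of $\gamma$ has word length at most $C_1t$, where $C_1$ depends only on $M$ and the generating set. Now $\gamma^e\in\Gamma(k)$, the subgroup $\Gamma(k)$ is normal, and $\Gamma$ is torsion-free. Hence $\delta=(\gamma')^e$ is a non-trivial element of $\Gamma(k)$, of word length $L\le eC_1t$.

Choose $a$ such that $d^as$ is an integer matrix for every generator $s$. Let $C_2\ge d^a$ bound the operator norms of these matrices. Then $d^{aL}(\delta-I)$ is a non-zero integer matrix whose entries are divisible by $p^k$ and have absolute value at most $2C_2^L$. Therefore
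\[ p^k\le 2C_2^L\le(2C_2)^{eC_1t}. \]
It follows that $\inj(M_k)\ge c'k$ for some $c'>0$ independent of $k$. So the volume of $M_k$, and hence its degree, tends to infinity. The stated estimate follows from $\log\deg M_k\le km^2\log p$.

If $\Gamma$ is trivial modulo $p$, then every $Q_k$ is a $p$-group. In that case $S_k$ is trivial and $H_k=\Gamma(k)$ is normal.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thmAll}]
By Item (2) of Section \ref{secHyp}, Proposition \ref{sylow} applies with any prime $p\nmid d\ell$. This proves the first statement.

Suppose that $M$ has dimension $n$ and is not stably parallelizable, so that $\xi=[TM]-n\in KO(M)$ is non-zero. By Sullivan's theorem and Proposition \ref{transfer}, $\xi$ has finite order. Take $\ell$ to be a prime dividing this order. No power of $\deg M_k$ annihilates $\xi$, so by Proposition \ref{transfer} the pullback $[TM_k]-n$ is non-zero.
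\end{proof}

\begin{corollary}
Question \ref{question} has an affirmative answer in every dimension $n\ge4$. Moreover, there are towers of closed hyperbolic $n$-manifolds $(M_k)$ with $\inj(M_k)\to\infty$ of each of the following kinds:
\begin{enumerate}
\item for $n\ge2$, every $M_k$ has $w_i\ne0$ for all $1\le i\le n-1$;
\item for $n\ge5$, every $M_k$ is orientable and has $w_3\ne0$, so is not spin$^c$;
\item for $n\ge8$, every $M_k$ is orientable and has $p_1\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{thmAll} to the non-spin manifolds of \cite{MRS}. By \cite[Theorem B]{BRR}, there is a closed hyperbolic $n$-manifold $M$ with each of the three listed properties. Apply Theorem \ref{thmAll} and Proposition \ref{transfer}. In (1) and (2), take $\ell=2$. In (3), take $\ell$ dividing the order of the torsion class $p_1(M)$.
\end{proof}

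\begin{proof}[Proof of Theorem \ref{thmRegular}, assuming Theorem \ref{thmExist}]
Apply the last part of Proposition \ref{sylow}, with $\ell=2$, to the manifold and the representation in Theorem \ref{thmExist}. The degrees are odd, so $w_2(M_k)\ne0$ by Proposition \ref{transfer}. The groups $\pi_1(M_k)$ are normal and of $p$-power index in $\pi_1(M)$. Their intersection is trivial because $\inj(M_k)\to\infty$.
\end{proof}

\begin{remark}
Groups of odd order are solvable. So if $H_1(M;\Z)$ is a finite $2$-group, then $M$ has no non-trivial regular cover of odd degree. For such an $M$, the tower in Theorem \ref{thmAll} with $\ell=2$ cannot be regular.
\end{remark}

\section{Coloured graphs and the second Stiefel--Whitney class}\label{secColour}

Let $\cK=K_{3,3,3}$. It has vertices $a_i,b_i,c_i$ for $i=1,2,3$, and two vertices are adjacent exactly when their indices differ. Let $E$ be the $\F_2$-vector space with basis $(e_s)$ indexed by these nine vertices. Put
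\[ \epsilon_i=e_{a_i}+e_{b_i}+e_{c_i},\qquad V=E/\langle \epsilon_1+\epsilon_2,\ \epsilon_2+\epsilon_3\rangle. \]
A \emph{colouring} of a graph $\cG$ is a morphism $f:\cG\to\cK$. It defines a homomorphism $\lambda:W(\cG)\to V$, which sends a vertex $x$ to the class of $e_{f(x)}$. We write
\[ \Lambda(\cG)=\ker\lambda. \]
This is a normal subgroup of finite index. The graph $\cK$ is coloured by the identity.

\begin{proposition}\label{twoSided}
Let $\cG$ be a coloured graph.
\begin{enumerate}
\item For each vertex $x$ there is a linear map $\phi_x:V\to\F_2$, depending only on the colour of $x$, such that $\phi_x(\lambda(x))=1$ and $\phi_x(\lambda(y))=0$ for every $y$ adjacent to $x$.
\item The group $\Lambda(\cG)$ is torsion-free, and each of its elements is a product of an even number of generators.
\end{enumerate}
\end{proposition}

\begin{proof}
For each vertex $s$ of $\cK$, choose another vertex $s'$ with the same index. The functional $e_s^*+e_{s'}^*$ vanishes on every $\epsilon_i$, so it descends to $V$. It is non-zero on $e_s$ and vanishes on $e_t$ whenever $t$ is adjacent to $s$. Taking $s=f(x)$ gives (1).

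By (1), the product of the vertices in a non-empty clique is not in $\Lambda(\cG)$. So $\Lambda(\cG)$ is torsion-free, by Item (1) of Section \ref{secCox}. Finally, $\sum_se_s^*$ vanishes on every $\epsilon_i+\epsilon_j$. It therefore descends to $V$, and its composite with $\lambda$ is the parity of word length.
\end{proof}

Part (1) says that the hyperplanes of the cube complex $\Lambda(\cG)\backslash D(\cG)$ are two-sided. This is one of the conditions defining the special cube complexes of Haglund and Wise \cite{HW}.

For a finite graph $\cG$, put
\[ \omega_\cG=\sum_{\{x,y\}\text{ an edge}}\chi_x\chi_y\in H^2(W(\cG);\F_2). \]
By Item (3) of Section \ref{secCox}, this is the degree two part of $\prod_x(1+\chi_x)$. The same item gives $f^*\omega_\cK=\omega_\cG$ for every colouring $f$.

\begin{proposition}\label{reflectionClass}
Let $\cG$ be finite, and let $v_x\in\R^{n+1}$ be vectors with $q(v_x)>0$ that are orthogonal for adjacent vertices. Let $\theta:W(\cG)\to O^+(q)$ send $x$ to the reflection in $v_x$. Then the flat bundle defined by $\theta$ has $w_2=\omega_\cG$.
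\end{proposition}

\begin{proof}
For a clique $T$, the restriction of $\theta$ to $W(T)$ is the sum of a trivial representation and the sign representations $(-1)^{\chi_x}$, $x\in T$. So the two classes agree on every $W(T)$. Now apply Item (3) of Section \ref{secCox}.
\end{proof}

\begin{proposition}\label{torus}
The restriction of $\omega_\cK$ to $\Lambda(\cK)$ is non-zero.
\end{proposition}

\begin{proof}
The elements $g_i=a_ib_ic_i$ commute with each other, and $g_1g_2$ and $g_2g_3$ lie in $\Lambda(\cK)$. These two products define a homomorphism $\Z^2\to\Lambda(\cK)$. Let $\alpha,\beta\in H^1(\Z^2;\F_2)$ be dual to the standard basis. The class $\chi_s$ pulls back to $\alpha$, $\alpha+\beta$ or $\beta$, according as $s$ has index $1$, $2$ or $3$. Since $\alpha^2=\beta^2=0$, the product $\prod_s(1+\chi_s)$ pulls back to
\[ \big((1+\alpha)(1+\alpha+\beta)(1+\beta)\big)^3=(1+\alpha\beta)^3=1+\alpha\beta. \]
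Thus $\omega_\cK$ pulls back to $\alpha\beta\ne0$.
\end{proof}

The group $W(\cK)$ contains $\Z^2$, so it cannot be a subgroup of a cocompact hyperbolic lattice. We therefore subdivide. An \emph{odd subdivision} of $\cK$ is a graph $\cG$ obtained by replacing each edge $\{s,t\}$ with a path
\[ s=x_0,\ x_1,\ \ldots,\ x_m=t \]
of odd length $m\ge3$. It is coloured by $f(x_j)=s$ for $j$ even and $f(x_j)=t$ for $j$ odd.

\begin{proposition}\label{subdivision}
If $\cG$ is an odd subdivision of $\cK$, then the restriction of $\omega_\cG$ to $\Lambda(\cG)$ is non-zero.
\end{proposition}

\begin{proof}
By Proposition \ref{twoSided}, the complex $Z(\cG)=\Lambda(\cG)\backslash D(\cG)$ is a classifying space for $\Lambda(\cG)$, and likewise for $\cK$. The map $\lambda$ is onto in both cases. So the cells are the pairs $(T,C)$, where $T$ is a clique and $C\subset V$ is a coset of the span of $\lambda(T)$. The map $Z(\cG)\to Z(\cK)$ induced by $f$ sends $(T,C)$ homeomorphically to $(f(T),C)$.

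We work with cellular chains modulo two. The boundary of a square is
\[ \partial(\{x,y\},C)=\eta(x,C)+\eta(y,C), \]
where $\eta(x,C)$ is the sum of the two edges $(\{x\},C')$ with $C'\subset C$. Every vertex of $\cK$ is a vertex of $\cG$, so the $1$-skeleton of $Z(\cK)$ is a subcomplex of $Z(\cG)$. For a square of $Z(\cK)$, define
\[ \iota(\{s,t\},C)=\sum_{j=1}^m(\{x_{j-1},x_j\},C), \]
where $x_0,\ldots,x_m$ is the path replacing $\{s,t\}$. This makes sense because each edge of the path has colours $s$ and $t$. The boundary of the sum telescopes to $\eta(s,C)+\eta(t,C)$. Hence $\iota$ sends $2$-cycles to $2$-cycles. Since $m$ is odd, $f_*\iota$ is the identity on $2$-chains.

It follows that $H_2(\Lambda(\cG);\F_2)\to H_2(\Lambda(\cK);\F_2)$ is onto, so the dual map in cohomology is injective. The result now follows from Proposition \ref{torus} and $f^*\omega_\cK=\omega_\cG$.
\end{proof}

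\section{The existence of the required hyperbolic manifold}\label{secExistence}

In this section we prove Theorem \ref{thmExist}. Fix $n\ge4$ and a prime $p$. Let $\cO=\Z[\sqrt2]$, let $\xi\mapsto\bar\xi$ be Galois conjugation, and take
\[ q(y)=-\sqrt2\,y_0^2+y_1^2+\cdots+y_n^2. \]
The conjugate form $\bar q$ is positive definite. In particular, $q$ has no non-zero isotropic vector over $\Q(\sqrt2)$. The group $G=O^+(q)\cap\GL_{n+1}(\cO)$ is a cocompact lattice in $O^+(q)$ by \cite{BHC,MT}. Let $G(N)$ be its subgroup of matrices congruent to $I$ modulo $N$. For $N\ge3$, this subgroup is torsion-free and its elements have determinant one.

\subsection{A configuration of hyperplanes}

\begin{proposition}\label{necklace}
There are an odd subdivision $\cG$ of $\cK$, vectors $v_x\in\cO^{n+1}$ with $q(v_x)>0$ indexed by the vertices of $\cG$, and a point $o\in\Hy^n$, such that
\begin{enumerate}
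\item $\langle v_x,v_y\rangle=0$ if $x$ and $y$ are adjacent;
\item $\langle v_x,v_y\rangle<-|v_x||v_y|$ if $x$ and $y$ are distinct and not adjacent;
\item $\langle o,v_x\rangle<0$ for all $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find closed round balls in $\R^{n-1}$, indexed by the vertices of an odd subdivision. Adjacent vertices will give balls with orthogonal boundary spheres, and non-adjacent vertices will give disjoint balls.

Place the nine vertices of $\cK$ in $\R^3\subset\R^{n-1}$ with no four coplanar, and draw the edges as straight segments. These meet only at common endpoints. Around each vertex take a ball of radius $r_0$. Choose $r_0$ so small that the balls are disjoint and each meets only the segments ending at its centre.

Consider a segment of length $L$. For each odd $m\ge3$, the equation
\[ 2\sqrt{r_0^2+r^2}+(m-2)\sqrt2\,r=L \]
has a unique solution $r>0$, and $r\to0$ as $m\to\infty$. Place $m-1$ balls of radius $r$ with centres on the segment. Consecutive centres are to be at distance $\sqrt2\,r$, and the two outer centres at distance $\sqrt{r_0^2+r^2}$ from the ends. Together with the two balls at the ends, these form a chain in which consecutive spheres are orthogonal. Non-consecutive balls of the chain are disjoint, because $2\sqrt2\,r>2r$ and $\sqrt{r_0^2+r^2}+\sqrt2\,r>r_0+r$.

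The new centres lie on the part of the segment outside the open balls at its ends. These parts are pairwise disjoint compact sets, and each misses the other seven balls of radius $r_0$. So if every $m$ is large, there are no further intersections.

In the upper half-space model of $\Hy^n$, each ball bounds a half-space. Let $v_x$ be the unit normal pointing into it, and let $o$ lie above all these half-spaces. Then (1), (2) and (3) hold, with real vectors.

Conditions (2) and (3) are open, so it remains to approximate by vectors over $\Q(\sqrt2)$ while keeping (1). List the nine original vertices first, and then the new vertices in order along each path. Each vertex has at most two earlier neighbours, and their vectors are linearly independent. The orthogonal complement of those vectors thus varies continuously with them. Once they have been replaced by vectors over $\Q(\sqrt2)$, the points over $\Q(\sqrt2)$ are dense in this complement. So the vectors can be approximated one at a time. Finally, multiply each by a positive integer to clear denominators.
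\end{proof}

Fix such data, and let $H_x$ be the hyperplane of $v_x$. The orthogonal projection $o_x$ of $o$ to $H_x$ is a positive multiple of $o-\langle o,v_x\rangle v_x/q(v_x)$. By Proposition \ref{necklace},
\begin{equation}\label{foot}
\langle o_x,v_y\rangle<0\quad\text{for all }y\ne x.
\end{equation}
Let $B$ be a closed ball about $o$ containing every $o_x$ in its interior. For $N\ge1$, let $\cH$ be the set of hyperplanes $gH_x$, with $g\in G(N)$ and $x$ a vertex of $\cG$.

\begin{proposition}\label{arrangement}
The family $\cH$ is locally finite. If $N$ is large enough, then the following hold.
\begin{enumerate}
\item The only members of $\cH$ that meet $B$ are the $H_x$.
\item If $g,g'\in G(N)$ and $gH_x$ meets $g'H_y$, then either $x=y$ and $gv_x=g'v_y$, or $x$ is adjacent to $y$ and $\langle gv_x,g'v_y\rangle=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g\in G$, the conjugate matrix $\bar g$ lies in the compact group $O(\bar q)$. So the conjugates of the vectors $gv_x$ are uniformly bounded. The vectors of a given length whose hyperplanes meet a given compact set are also bounded. Only finitely many $\xi\in\cO$ have both $\xi$ and $\bar\xi$ bounded, and local finiteness follows.

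A non-zero $\xi\in N\cO$ satisfies $\max(|\xi|,|\bar\xi|)\ge N$. If $g\in G(N)$ and $gH_x$ meets $B$, then the coordinates of $gv_x-v_x$ lie in $N\cO$. They and their conjugates are bounded independently of $g$ and $N$, so they vanish when $N$ is large. This proves (1).

In (2), put $v=gv_x$ and $v'=g'v_y$. Then $|\langle v,v'\rangle|\le|v_x||v_y|$. Hence $\langle v,v'\rangle-\langle v_x,v_y\rangle$ is an element of $N\cO$ that is bounded, along with its conjugate, independently of $g$, $g'$ and $N$. For large $N$ we get
\[ \langle v,v'\rangle=\langle v_x,v_y\rangle. \]
By Proposition \ref{necklace}(2), either $x$ is adjacent to $y$ or $x=y$. In the first case $\langle v,v'\rangle=0$. In the second case $q(v-v')=0$, so $v=v'$.
\end{proof}

\subsection{The manifold}
Fix a multiple $N\ge3$ of $p$ for which Proposition \ref{arrangement} holds. By part (2) of that proposition, each member of $\cH$ is the hyperplane of a unique vector of the form $gv_x$ with $g\in G(N)$, and the vertex $x$ is unique too. We call $x$ its \emph{type}. Distinct members of $\cH$ that meet are orthogonal and have adjacent types.

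Let $P$ be the closure of the component of $\Hy^n\setminus\bigcup\cH$ containing $o$. This is a right-angled convex polyhedron with a locally finite set of facets. By \eqref{foot} and Proposition \ref{arrangement}(1), every $H_x$ contains a facet of $P$. Let $\cF$ be the graph of facets. For a facet $F$, let $v_F$ be the vector just described for the hyperplane containing $F$. Taking types is a morphism $\cF\to\cG$, and composing with the colouring of $\cG$ gives a colouring of $\cF$.

Using Item (4) of Section \ref{secCox}, identify $W(\cF)$ with the group generated by the reflections in the facets. Let $\Pi$ be the stabilizer of $P$ in $G(N)$. It normalizes $W(\cF)$, it preserves the colouring of $\cF$, and $hv_F=v_{hF}$ for $h\in\Pi$. So we can define
\[ \Gamma=\Lambda(\cF)\,\Pi\subset O^+(q).\]

\begin{proposition}\label{manifold}
We have $\Gamma=\Lambda(\cF)\rtimes\Pi$, and $M=\Gamma\backslash\Hy^n$ is a closed orientable hyperbolic manifold with $w_2(M)\ne0$.
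\end{proposition}

\begin{proof}
The group $W(\cF)$ permutes the tiles of its tessellation simply transitively. So $W(\cF)\cap\Pi$ is trivial, and $W(\cF)\rtimes\Pi$ permutes the tiles with $\Pi$ as the stabilizer of $P$. Since $\Pi$ is discrete, so is $W(\cF)\rtimes\Pi$.

Choose a compact set $A$ with $G(N)A=\Hy^n$. By local finiteness, only finitely many $G(N)$-translates $g_1P,\ldots,g_jP$ of $P$ meet $A$. The $\Pi$-translates of the compact set $\bigcup_i(g_i^{-1}A\cap P)$ then cover $P$. Hence $W(\cF)\rtimes\Pi$ is cocompact, and so is its finite index subgroup $\Gamma$.

Both $\Lambda(\cF)$ and $\Pi$ are torsion-free and orientation-preserving, the former by Proposition \ref{twoSided}(2). The same is then true of $\Gamma$, so $M$ is a closed orientable hyperbolic manifold.

Let $\theta:W(\cG)\to W(\cF)$ send $x$ to the reflection in $H_x$. It preserves colours, so $\theta(\Lambda(\cG))\subset\Gamma$. By Item (1) of Section \ref{secHyp} and Proposition \ref{reflectionClass}, the class $w_2(M)\in H^2(\Gamma;\F_2)$ pulls back to the restriction of $\omega_\cG$ to $\Lambda(\cG)$. This is non-zero by Proposition \ref{subdivision}.
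\end{proof}

\subsection{Bending}
For a facet $F$ and a non-zero real number $u$, define linear maps of $\R^{n+1}$ by
\[ \pi_F(y)=\frac{\langle y,v_F\rangle}{q(v_F)}\,v_F,\qquad \tau_F(u)=I+(u-1)\pi_F. \]
Then $\tau_F(u)\tau_F(u')=\tau_F(uu')$, and $\tau_F(-1)$ is the reflection in $F$. If $F$ and $F'$ are adjacent, then $\pi_F\pi_{F'}=\pi_{F'}\pi_F=0$, so $\tau_F(u)$ commutes with $\tau_{F'}(u')$. For $h\in\Pi$ we have $h\tau_F(u)h^{-1}=\tau_{hF}(u)$.

\begin{proposition}\label{bending}
There are homomorphisms $\rho_u:\Gamma\to\GL_{n+1}(\R)$, depending continuously on $u\ne0$, such that $\rho_{-1}$ is the inclusion. The image of $\rho_u$ lies in the group generated by $\Pi$ and the matrices $\tau_F(u)$.
\end{proposition}

\begin{proof}
Let $\phi_F$ be as in Proposition \ref{twoSided}(1). For $z\in V$, put
\[ T(z,F)=\begin{cases}\tau_F(u)&\text{if }\phi_F(z)=0,\\ \tau_F(u^{-1})&\text{if }\phi_F(z)=1.\end{cases} \]
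For a word $F_1\cdots F_j$ in the generators of $W(\cF)$, let $z_0=0$ and $z_i=\lambda(F_1\cdots F_i)$, and define
\[ \sigma_u(F_1\cdots F_j)=T(z_0,F_1)\,T(z_1,F_2)\cdots T(z_{j-1},F_j). \]
Since $\phi_F(\lambda(F))=1$, we have
\[ T(z,F)\,T(z+\lambda(F),F)=I. \]
If $F$ and $F'$ are adjacent, then $\phi_F(\lambda(F'))=\phi_{F'}(\lambda(F))=0$, and so
\[ T(z,F)\,T(z+\lambda(F),F')=T(z,F')\,T(z+\lambda(F'),F). \]
Thus $\sigma_u$ is unchanged by the defining relations, and it is a well-defined function on $W(\cF)$.

If $\lambda(w)=0$, then $\sigma_u(ww')=\sigma_u(w)\sigma_u(w')$ for all $w'$. So $\sigma_u$ restricts to a homomorphism on $\Lambda(\cF)$. Since $\Pi$ preserves colours, $\sigma_u(hwh^{-1})=h\sigma_u(w)h^{-1}$ for $h\in\Pi$. Hence
\[ \rho_u(wh)=\sigma_u(w)\,h\qquad(w\in\Lambda(\cF),\ h\in\Pi) \]
defines a homomorphism on $\Gamma$. The entries of each $\rho_u(\gamma)$ are Laurent polynomials in $u$. For $u=-1$, every $T(z,F)$ is the reflection in $F$, so $\rho_{-1}$ is the inclusion.
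\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExist}]
Take $M$ from Proposition \ref{manifold}. Let $J$ be a positive multiple of the non-zero integer
\[ p\prod_x q(v_x)\,\overline{q(v_x)}, \]
where $x$ runs over the vertices of $\cG$. Put
\[ u=\frac{1-J}{1+J},\qquad d=J^2-1. \]
Then $d$ is prime to $p$. As $J\to\infty$, we have $u\to-1$. By Proposition \ref{bending} and Item (3) of Section \ref{secHyp}, we can therefore choose $J$ so that $\rho_u$ is injective.

For each facet $F$, the matrix $q(v_F)\pi_F$ has entries in $\cO$, and $q(v_F)=q(v_x)$ for some $x$. Hence $J\pi_F$ has entries in $p\cO$. Since
\[ \tau_F(u)=I-\frac{2J}{1+J}\,\pi_F,\qquad \tau_F(u^{-1})=I+\frac{2J}{1-J}\,\pi_F, \]
the matrix $\tau_F(u)$ lies in $\GL_{n+1}(\cO[1/d])$ and is trivial modulo $p$. The same holds for every element of $\Pi$, because $\Pi\subset G(N)$ and $p$ divides $N$. By Proposition \ref{bending}, it holds for every element of $\rho_u(\Gamma)$.

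Finally, the basis $1,\sqrt2$ of $\cO$ gives an embedding $\GL_{n+1}(\cO[1/d])\subset\GL_{2n+2}(\Z[1/d])$ that preserves triviality modulo $p$. Composing it with $\rho_u$ gives the required homomorphism.
\end{proof}

Together with Proposition \ref{sylow}, this completes the proof of Theorem \ref{thmRegular}. So Question \ref{question} has an affirmative answer in every dimension $n\ge4$, even when the covers are required to be regular.

\end{document}
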